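\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\Res}{Res}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\e{\mathbf{e}}
\def\g{\mathfrak{g}}
\def\abs#1{\lvert#1\rvert}
\def\norm#1{\lVert#1\rVert}
\def\pair#1#2{\langle#1,#2\rangle}

\begin{document}
\title{On Witten's volume formula with Wilson loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
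Let $G$ be a compact, simply connected, simple Lie group with $N$ positive roots. We consider the mean of an arbitrary product of Wilson loops over the moduli space of flat $G$-connections on a closed surface of genus $g\geq2$, with respect to the symplectic volume. We prove that this mean is a polynomial in $1/\pi$ of degree at most $(2g-2)N$, with coefficients in an explicit cyclotomic field. The bound does not depend on the loops and is attained. All the means lie in $\Q[\pi^{-2}]$ if and only if $G$ is of classical type. The proof evaluates each mean as a finite sum of products of values of Bernoulli polynomials.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

Let $G$ be a compact, connected, simply connected, simple Lie group of rank $r$ with $N$ positive roots, and let $g\geq2$. For $x=(a_1,b_1,\ldots,a_g,b_g)\in G^{2g}$ put
\[
 \kappa(x)=[a_1,b_1]\cdots[a_g,b_g],\qquad [a,b]=aba^{-1}b^{-1}.
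\]
The quotient $\mathcal M_g=\kappa^{-1}(1)/G$ is the moduli space of flat $G$-connections on the closed orientable surface of genus $g$. Its smooth part carries the symplectic form of Atiyah--Bott \cite{AB} and Goldman \cite{Go}. By Witten's formula \cite{Wi}, the volume of $\mathcal M_g$ is, up to normalization, the value at $s=2g-2$ of
\[
 \zeta_G(s)=\sum_{L}(\dim L)^{-s},
\]
where $L$ runs over the irreducible representations of $G$. Moreover
\begin{equation}\label{eq:witten}
 \zeta_G(2g-2)\in\Q\,\pi^{J},\qquad J=(2g-2)N
\end{equation}
(see \cite{Wi,Za}, and \cite[Theorem 4.6]{KMT} for an explicit form).

The volume is the integral of the constant function $1$. The other natural functions on $\mathcal M_g$ are the \emph{Wilson loops} $\chi(\gamma(x))$, where $\chi$ is a character of $G$ and $\gamma$ is a closed curve, written as a word in the $a_j$ and $b_j$. Let $\E[f]$ denote the mean of $f$ with respect to the symplectic volume. The problem treated in this paper is to evaluate $\E[f]$ for all products $f$ of Wilson loops, and so to find the counterpart of \eqref{eq:witten} for them.

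When $G=SU(2)$, the skein relation reduces the problem to disjoint simple curves, and hence to sums of rational functions of one integer (Bullock--Frohman--Kania-Bartoszy\'nska \cite{BFK}). In particular, the mean of a separating simple curve was expressed by Bernoulli numbers in \cite[\S6]{FK}. In higher rank, crossings cannot be removed in this way, and the known expressions are infinite series. Witten \cite{Wi} described a series with a $6j$-symbol at each crossing, and L\'evy \cite{Le} recently made such a formula explicit for the Yang--Mills measure of $U(n)$. For $SU(n)$, Magee \cite{Ma} proved that $\E[\tr\gamma]$ has an asymptotic expansion in $1/n$ with rational coefficients. These results do not say what kind of number $\E[f]$ is for a fixed group. For the smooth twisted character varieties of type $A$, the Hodge--Tate property of the cohomology \cite{HRV,Sh} points to an answer in powers of $\pi$, but it does not cover the singular space $\mathcal M_g$ or the other types. To our knowledge the problem was open for every group of rank at least two.

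We solve it for all $G$ and $g$. If $G$ is $SU(n)$, $Spin(n)$ or $Sp(n)$, then
\begin{equation}\label{eq:classical}
 \E[f]\in\Q+\Q\,\pi^{-2}+\Q\,\pi^{-4}+\cdots+\Q\,\pi^{-J},
\end{equation}
however long the loops are and however often they cross. For general $G$ we have
\begin{equation}\label{eq:general}
 \E[f]\in\sum_{j=0}^{J}K\,(\pi\sqrt{-1})^{-j},
\end{equation}
where $K$ is $\Q$ for the classical types, and is the field of $3$rd, $12$th or $60$th roots of unity for the types $G_2$ and $E_6$, the types $F_4$ and $E_7$, and the type $E_8$, respectively. This is Theorem \ref{thm:main}. The bound $J$ is attained for every $G$ and $g$ (Theorem \ref{thm:sharp}), and \eqref{eq:classical} fails for every exceptional group (Theorem \ref{thm:exc}). For instance, for $SU(3)$ and $g=2$,
\[
 \E\bigl[\tr[a_1,b_1]\bigr]=\frac{126}{\pi^2}-\frac{6615}{\pi^4}+\frac{53865}{\pi^6}.
\]
This mean is transcendental for every $SU(n)$ and every $g$ (Theorem \ref{thm:sharp}), whereas the corresponding means for free groups are rational.

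A known way to prove \eqref{eq:witten} is to spread the sum over the whole weight lattice by the Weyl group, to insert an exponential factor, and to express the resulting Fourier series by periodic Bernoulli functions. See Zagier \cite{Za}, Szenes \cite{Sz} and Komori--Matsumoto--Tsumura \cite[\S\S3--4]{KMT}. We use this technique, but two difficulties arise. First, the summand is no longer given by a closed formula, and it changes its shape near the walls of the chamber. Second, its poles can be of too high an order to give the bound $J$ directly.

In Section \ref{sec-2} we evaluate lattice sums of functions which are rational on each flat of the affine root arrangement, and we give a $p$-adic criterion which bounds the degree of the value in $\pi$. In Section \ref{sec-3} we remove the first difficulty by means of the enveloping algebra. In Section \ref{sec-4} we remove the second, by writing partial sums as traces of operators on $p$-integral lattices. The main theorems are proved in Section \ref{sec-5}, and Section \ref{sec-6} contains computations for the types $A_1$, $A_2$ and $G_2$.

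\section{Root systems, lattice sums and Bernoulli functions}\label{sec-2}

We begin with notation; see \cite{Bou}. Let $\Delta$ be the root system of $G$ in a Euclidean space $V$, with positive roots $\Delta_+$, simple roots $\alpha_1,\ldots,\alpha_r$ and Weyl group $W$. Let $Q$, $Q^\vee$ and $P$ be the root, coroot and weight lattices. We scale the inner product to be rational on $P$. Let $\lambda_1,\ldots,\lambda_r$ be the fundamental weights, $\rho$ their sum, and $P_{++}$ the set of strongly dominant weights. Put
\[
 d(\nu)=\prod_{\alpha\in\Delta_+}\frac{\pair{\alpha^\vee}{\nu}}{\pair{\alpha^\vee}{\rho}},
\]
and call $\nu$ \emph{regular} if $d(\nu)\neq0$. For $I\subset\{1,\ldots,r\}$, the subscript $I$ refers to the subsystem $\Delta_I$ generated by the $\alpha_i$ with $i\in I$.

Write $\e(x)=\exp(2\pi\sqrt{-1}\,x)$. Let $\sum_i n_i\alpha_i^\vee$ be the highest coroot, and put
\[
 K=\Q\bigl(\e(1/n_1),\ldots,\e(1/n_r)\bigr).
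\]
This is the field described after \eqref{eq:general}.

An \emph{affine coroot} is a function $\ell(\nu)=\pair{\alpha^\vee}{\nu}-c$ with $\alpha\in\Delta$ and $c\in\Z$. A \emph{flat} is a nonempty intersection of zero sets of affine coroots, including $V$ itself. Let $\mathcal C$ be the space of functions $F:P\to\Q$ with the following property. For every flat $A$ there are a polynomial $R$ with rational coefficients and a product $D$ of affine coroots, not identically zero on $A$, such that
\[
 F(\nu)=R(\nu)/D(\nu)\qquad(\nu\in P\cap A,\ D(\nu)\neq0).
\]

For $m\geq1$ put $u_m(x)=x^{-m}$ if $x\neq0$, and $u_m(0)=0$. Let $u_0$ be the indicator function of $\{0\}$. An \emph{elementary function} on $P$ is a product
\begin{equation}\label{eq:elem}
 t(\nu)=\prod_{i=1}^r v_i(\ell_i(\nu)),\qquad \ell_i(\nu)=\pair{\beta_i^\vee}{\nu}-c_i,
\end{equation}
where the $\ell_i$ are affine coroots, $\beta_1,\ldots,\beta_r$ are linearly independent, and each $v_i$ is either some $u_{m_i}$ or a monomial $x^m$ with $m\geq0$. It belongs to $\mathcal C$. We call $t$ \emph{polar} if $v_i=u_{m_i}$ for all $i$. In that case $\sum m_i$ is its \emph{weight}, and the common zero $\nu_t\in V$ of the $\ell_i$ is its \emph{vertex}.

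Finally, let $\mathcal C_n\subset\mathcal C$ be the span of the products $1_A\prod_s u_1(\ell_s)$, where $A$ is a flat and at most $n$ of the affine coroots $\ell_s$, counted with multiplicity, vanish at any one point of $A$.

\begin{lemma}\label{lm:span}
Every $F\in\mathcal C$ is a $\Q$-linear combination of elementary functions. If $F\in\mathcal C_n$, the polar ones among them can be taken of weight at most $n$.
\end{lemma}

\begin{proof}
We use induction on $m$, for functions supported on finitely many flats of dimension at most $m$. The case $m=-1$ is trivial. Let $A$ be one of the flats of dimension $m$, and decompose $R/D$ on $A$ as follows.

Factors of $D$ which are constant on $A$ are absorbed into $R$. If the remaining factors $\ell_s$ have no common zero on $A$, there is a relation $1=\sum c_s\ell_s$ on $A$. Multiplying by it lowers the number of factors in each term. If they have a common zero but the distinct ones are linearly dependent, there is a relation $1=\sum_{s>1}c_s\ell_s/\ell_1$ after renumbering. We multiply by it repeatedly, until in each term some $\ell_s$ has left the denominator. This keeps the number of factors and lowers the number of distinct ones.

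In the end, the distinct factors of each denominator are part of a coordinate system $\ell_1,\ldots,\ell_m$ on $A$ consisting of affine coroots. Expanding the numerators, we write $R/D$ as a combination of Laurent monomials in such coordinates. Replace each $\ell_i^{-j}$ with $j\geq1$ by $u_j(\ell_i)$, and multiply by $u_0(\ell_{m+1})\cdots u_0(\ell_r)$, where $\ell_{m+1},\ldots,\ell_r$ are affine coroots defining $A$. This gives a combination of elementary functions which is supported on $A$ and agrees with $F$ there, outside finitely many smaller flats. Subtracting it for each $A$ lowers $m$.

If $F\in\mathcal C_n$, we can take all numerators constant, and the first reduction leaves at most $n$ factors in each denominator. Thus the elementary functions which we subtract lie in $\mathcal C_n$, and the polar ones have weight at most $n$.
\end{proof}

Fix $y_0\in V$ with $\pair{y_0}{v}\neq0$ for all nonzero $v\in P$. For a function $F$ of polynomial growth on a lattice $M^{-1}P$, where $M$ is a positive integer, consider the distribution
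\[
 \widehat F(y)=\sum_\nu F(\nu)\,\e(\pair{y}{\nu})
\]
on $V$. Functions on $P$ are extended by zero. If $\widehat F$ is continuous near $\varepsilon y_0$ for all small $\varepsilon>0$, we put
\[
 S(F)=\lim_{\varepsilon\to+0}\widehat F(\varepsilon y_0),
\]
provided that the limit exists. The functional $S$ is linear and invariant under translations of $F$, and it is the ordinary sum when $F$ is absolutely summable.

Call $F$ \emph{negligible} if it is annihilated by a power of the difference operator along some nonzero $v\in P$. Then $\widehat F$ is annihilated by a power of $\e(-\pair{y}{v})-1$, so that $S(F)=0$. An elementary function \eqref{eq:elem} in which some $v_i$ is a monomial is negligible: take $v$ orthogonal to all $\beta_j$ with $j\neq i$.

\begin{lemma}\label{lm:bern}
If $t$ is polar of weight $j$, then $S(t)\in K(\pi\sqrt{-1})^j$.
\end{lemma}

\begin{proof}
Let $Q_t=\sum\Z\beta_i^\vee\subset Q^\vee$, and let $\varpi_1,\ldots,\varpi_r$ be the basis dual to the $\beta_i^\vee$. The lattice $\sum\Z\varpi_i$ contains $P$ and $\nu_t$. On it, the indicator function of $P$ is the average of $\e(\pair{q}{\nu})$ over $q\in Q^\vee/Q_t$. Hence
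\begin{equation}\label{eq:bern}
 \widehat t(y)=\frac1{(Q^\vee:Q_t)}\sum_{q\in Q^\vee/Q_t}\e(\pair{y+q}{\nu_t})\prod_{i=1}^r\widehat u_{m_i}(\pair{y+q}{\varpi_i}).
\end{equation}
Here $\widehat u_0=1$, and for $m\geq1$
\[
 \widehat u_m(x)=\sum_{n\neq0}\frac{\e(nx)}{n^m}=-\frac{(2\pi\sqrt{-1})^m}{m!}B_m(\{x\}),
\]
where $B_m$ is the Bernoulli polynomial and $\{x\}$ the fractional part. The one-sided limits of $B_m(\{x\})$ at rational points are rational.

The point $\nu_t$ is a vertex of an alcove, so it is conjugate under $W\ltimes Q$ to $0$ or to some $\lambda_i/n_i$ (see \cite[VI, \S2.2]{Bou}). Thus $n_i\nu_t\in P$ for some $i$, and $\e(\pair{q}{\nu_t})\in K$.
\end{proof}

It follows that $S$ is defined on $\mathcal C$, that $S(\mathcal C)\subset K[\pi\sqrt{-1}]$, and that
\begin{equation}\label{eq:Cn}
 S(\mathcal C_n)\subset\sum_{j=0}^nK(\pi\sqrt{-1})^j.
\end{equation}
The next criterion bounds the degree when terms of high weight occur but cancel. We write $\Z_{(p)}$ for the localization of $\Z$ at a prime $p$.

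\begin{proposition}\label{prop:crit}
Let $F\in\mathcal C$. Suppose that, for every $z\in\Q\otimes P$ and every $\varrho>0$,
\begin{equation}\label{eq:cluster}
 \sum_{\nu\in P,\ \norm{\nu-pz}\leq\varrho}F(\nu)\in p^{-J}\Z_{(p)}
\end{equation}
for all sufficiently large primes $p$. Then $S(F)\in\sum_{j=0}^JK(\pi\sqrt{-1})^j$.
\end{proposition}

\begin{proof}
Write $F=\sum_tc_t\,t$ as in Lemma \ref{lm:span}. Choose $M$ and $\varrho$ such that the finite set
\[
 B=\{b\in M^{-1}P\mid\norm b\leq\varrho\}
\]
contains the vertices of all polar $t$. Let $z\in M^{-1}P$ and $p\equiv1\pmod M$. Since $pz-z\in P$, the sum in \eqref{eq:cluster} is
\begin{equation}\label{eq:cluster2}
 \sum_tc_t\sum_{b\in B}1_P(b+z)\prod_{i=1}^rv_i\bigl(\ell_i(b)+p\pair{\beta_i^\vee}{z}\bigr),
\end{equation}
where $v_i,\ell_i,\beta_i$ depend on $t$ as in \eqref{eq:elem}.

For fixed $c,x\in\Q$ and large $p$, the number $v_i(c+px)$ is the value at $X=p$ of a rational function of $X$. If $v_i=u_m$ and $c=0$, this function is $X^{-m}u_m(x)$. In every other case its expansion at $X=0$ is a power series in $Xx$ whose coefficients do not depend on $x$. (It is zero if $v_i=u_0$ and $c\neq0$.) So \eqref{eq:cluster2} equals $R_z(p)$ for large $p$, with $R_z\in\Q(X)$. Let $\sum_jF_j(z)X^{-j}$ be the Laurent expansion of $R_z$ at $0$.

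If $R_z\neq0$, the $p$-adic order of $R_z(p)$ equals the order of $R_z$ at $0$ for all large $p$. There are infinitely many primes $p\equiv1\pmod M$, so \eqref{eq:cluster} gives $F_j=0$ on $M^{-1}P$ for $j>J$.

Now consider the contribution of a pair $(t,b)$ to $F_j(z)$. If $t$ is polar and $b=\nu_t$, it is $c_t\,t(\nu_t+z)$ when $t$ has weight $j$, and $0$ otherwise. Any other pair contributes a finite combination of functions
\[
 1_P(b+z)\prod_iv_i'(\pair{\beta_i^\vee}{z})
\]
in which at least one $v_i'$ is a monomial. These are negligible. Applying $S$ to $F_j=0$, we find that $\sum c_tS(t)=0$ for each $j>J$, the sum being over the polar $t$ of weight $j$. The assertion follows from Lemma \ref{lm:bern}.
\end{proof}

\section{Weyl group symmetry of the summand}\label{sec-3}

Let $\g$ be the $\Q$-span of a Chevalley basis $\{X_\alpha,H_i\}$ of the complexified Lie algebra of $G$. Let $U$ be its enveloping algebra, with center $\mathcal Z$. By a \emph{representation} we mean a finite-dimensional $\g$-module $E$; the group $G$ acts on its complexification. We denote its weight spaces by $E_\mu$, and we extend scalars without comment.

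Let $\Q[G]$ be the $\Q$-span of the matrix coefficients $\pair{\xi}{av}$, where $v\in E$, $\xi\in E^*$ and $E$ is any representation. Put $\Q[G^n]=\Q[G]^{\otimes n}$. Let $\mathcal A$ be the subalgebra of $\Q[G^{2g}]$ of functions invariant under simultaneous conjugation. It contains all products of Wilson loops.

For $\nu\in\mathbb C\otimes V$, let $M_\nu$ be the Verma module of highest weight $\nu-\rho$, and $L_\nu$ its simple quotient. By Harish-Chandra's theorem, each element of $\mathcal Z$ acts on $L_\nu$ by a $W$-invariant polynomial in $\nu$ with rational coefficients. For $\nu\in P_{++}$ the module $L_\nu$ has dimension $d(\nu)$; let $\chi_\nu$ be its character. For $f\in\mathcal A$ define
\begin{equation}\label{eq:F}
 F_f(\nu)=d(\nu)\int_{G^{2g}}f(x)\chi_\nu(\kappa(x))\,dx\qquad(\nu\in P_{++}),
\end{equation}
where $dx$ is the Haar probability measure. Extend $F_f$ to a $W$-invariant function on $P$ which vanishes at the non-regular points. Our aim in this section is to show that $F_f\in\mathcal C$. The point is that on each flat a single rational function serves for all Weyl chambers.

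Fix a representation $E$, with dual bases $\{e_s\}$ and $\{e^s\}$ of $E$ and $E^*$. The $\mathcal Z$-modules $(E\otimes U)^\g$ and $(E^*\otimes U)^\g$ are finitely generated (Kostant \cite{Ko}). Choose generators $\Phi_j$ and $\Psi_i$ respectively, and regard them as linear maps $\Phi_j:E^*\to U$ and $\Psi_i:E\to U$. For any $\g$-module $L$ they give homomorphisms
\[
 L\to E\otimes L,\quad l\mapsto\sum_se_s\otimes\Phi_j(e^s)l,\qquad
 E\otimes L\to L,\quad v\otimes l\mapsto\Psi_i(v)l.
\]
Their composite is the action of $\sum_s\Psi_i(e_s)\Phi_j(e^s)\in\mathcal Z$. Let $\Gamma_{ij}(\nu)$ be its eigenvalue on $L_\nu$. Thus $\Gamma=(\Gamma_{ij})$ is a matrix of $W$-invariant polynomials. Matrices of this kind go back to Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}.

\begin{lemma}\label{lm:handle}
Let $\nu\in P_{++}$, and let $\Gamma'$ be any matrix with $\Gamma(\nu)\Gamma'\Gamma(\nu)=\Gamma(\nu)$. For $v,v'\in E$ and $\xi,\xi'\in E^*$ we have, in $\End L_\nu$,
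\begin{multline}\label{eq:handle}
 \iint\pair{\xi}{av}\pair{\xi'}{bv'}\,[a,b]\,da\,db\\
 =\frac1{d(\nu)^2}\sum_{i,j,k,l}\Gamma'_{ji}\Gamma'_{lk}\,\Phi_j(\xi)\Psi_k(v')\Psi_i(v)\Phi_l(\xi').
\end{multline}
The operator norm of \eqref{eq:handle} is $O(d(\nu)^{-2})$, uniformly in $\nu$.
\end{lemma}

\begin{proof}
Write $d=d(\nu)$ and $\Gamma=\Gamma(\nu)$. Since $U\to\End L_\nu$ is onto, the $\Phi_j$ span $(E\otimes\End L_\nu)^G$ and the $\Psi_i$ span $(E^*\otimes\End L_\nu)^G$. The trace pairing between these spaces is perfect, and its value on $(\Psi_i,\Phi_j)$ is $d\,\Gamma_{ij}$.

Let $Y\in\End L_\nu$, and let $\sum c_j\Phi_j$ be the average of $v\otimes Y$ over $G$. Averaging does not change the pairing with an invariant, so $\tr(\Psi_i(v)Y)=d\,(\Gamma c)_i$. As $\Gamma(\Gamma'\Gamma c)=\Gamma c$, the vectors $c$ and $\Gamma'\Gamma c$ represent the same invariant. Therefore
\begin{equation}\label{eq:av1}
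 \int\pair{\xi}{av}\,aYa^{-1}\,da=\frac1d\sum_{i,j}\Gamma'_{ji}\tr(\Psi_i(v)Y)\,\Phi_j(\xi).
\end{equation}
In matrix entries this reads
\[
 \int\pair{\xi}{av}\,a_{pq}(a^{-1})_{st}\,da=\frac1d\sum_{i,j}\Gamma'_{ji}\Phi_j(\xi)_{pt}\Psi_i(v)_{sq}.
\]
Contracting the indices differently, we get
\begin{equation}\label{eq:av2}
 \int\pair{\xi'}{bv'}\tr(Yb)\,b^{-1}\,db=\frac1d\sum_{k,l}\Gamma'_{lk}\Psi_k(v')\,Y\,\Phi_l(\xi').
\end{equation}
Now \eqref{eq:av1} with $Y=b$, followed by \eqref{eq:av2} with $Y=\Psi_i(v)$, gives \eqref{eq:handle}.

This computation is valid for any spanning sets of the two spaces of homomorphisms. For the estimate, take as the $\Phi_j$ a maximal family of equivariant isometries $L_\nu\to E\otimes L_\nu$ with orthogonal images, and as the $\Psi_j$ their adjoints. There are at most $\dim E$ of them, $\Gamma$ becomes the identity, and $\norm{\Phi_j(\xi)}\leq\norm\xi$, $\norm{\Psi_j(v)}\leq\norm v$.
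\end{proof}

\begin{lemma}\label{lm:inverse}
Let $A$ be a flat containing a regular point of $P$. Then there are a product $D$ of affine coroots, not identically zero on $A$, and a matrix $\Gamma'$ over $\Q[A][1/D]$ such that $\Gamma\Gamma'\Gamma=\Gamma$ on $A$.
\end{lemma}

\begin{proof}
The roots which are constant on $A$ form a subsystem conjugate to some $\Delta_I$, and their coroots take nonzero integer values on $A$. Since $\Gamma$ is $W$-invariant, we may assume that
\[
 A=\{\nu\mid\pair{\alpha_i^\vee}{\nu}=c_i\ (i\in I)\}
\]
with positive integers $c_i$. Call a complex point $\nu$ of $A$ \emph{general} if $\pair{\alpha^\vee}{\nu}\notin\Z$ for all $\alpha\in\Delta\setminus\Delta_I$. We claim that at every general point the rank of $\Gamma(\nu)$ is
\begin{equation}\label{eq:rank}
 m=\sum_{w\in W_I}\sgn(w)\dim E_{\nu-w\nu}.
\end{equation}
This number depends only on the $c_i$.

Let $\nu$ be general. Its integral Weyl group is $W_I$, and no positive coroot takes a negative integer value on it. We use the following facts about the category $\mathcal O$.
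\begin{enumerate}
\item[(a)] The simple modules in the block of $L_\nu$ are the $L_{w\nu}$ with $w\in W_I$. The module $L_\nu$ has no self-extensions, and it occurs in no Verma module other than $M_\nu$. The module $M_\nu$ is projective. (See \cite[\S\S3.1--3.8, 4.9]{Hu2}.)
\item[(b)] The algebra $U$ maps onto the algebra of $\operatorname{ad}\g$-finite linear endomorphisms of $L_\nu$. (This holds for $M_\nu$ by \cite[Corollary 6.4]{Jo} and passes to its quotients by projectivity; see \cite[6.9]{Ja}.)
\end{enumerate}
Let $M^I$ be the generalized Verma module of highest weight $\nu-\rho$ attached to $I$. The composition factors of $M^I$ and of $E\otimes M^I$ are locally finite for the Levi subalgebra of $I$, and $L_\nu$ is the only simple module of its block with this property. Hence $M^I=L_\nu$, and by (a) the component of $E\otimes L_\nu$ in this block is a direct sum of copies of $L_\nu$. Since
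\[
 \ch(E\otimes M^I)=\sum_{w\in W_I}\sum_\mu\sgn(w)\dim E_\mu\,\ch M_{w\nu+\mu},
\]
the number of copies is $m$. Thus composition is a perfect pairing between the $m$-dimensional spaces $\Hom_\g(L_\nu,E\otimes L_\nu)$ and $\Hom_\g(E\otimes L_\nu,L_\nu)$. By (b) they are spanned by the $\Phi_j$ and the $\Psi_i$. This proves the claim.

The general points are Zariski dense, so all minors of $\Gamma$ of size $m+1$ vanish on $A$. If $m=0$, take $\Gamma'=0$. Otherwise let $\delta_s$ run over the minors of size $m$. Their common complex zero set is covered by countably many hyperplanes of $A$ defined by affine coroots. Each of its irreducible components therefore lies in one such hyperplane. By the Nullstellensatz, $\sum_sh_s\delta_s=D$ for some $h_s\in\Q[A]$ and some $D$ of the required form.

Let $C_s$ be the adjugate of the submatrix with determinant $\delta_s$, placed in the transposed position and filled out by zeros. The vanishing of the bordered minors says that $\Gamma C_s\Gamma=\delta_s\Gamma$. Hence we may take $\Gamma'=D^{-1}\sum h_sC_s$.
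\end{proof}

\begin{theorem}\label{thm:sym}
For $f\in\mathcal A$, the function $F_f$ belongs to $\mathcal C$ and is absolutely summable, and
\begin{equation}\label{eq:mean}
 \E[f]=\frac{1}{\abs W\,\zeta_G(2g-2)}\sum_{\nu\in P}F_f(\nu).
\end{equation}
\end{theorem}

\begin{proof}
Write $f$ as a sum of products of matrix coefficients of a single representation $E$, one in each variable, and apply Lemma \ref{lm:handle} to the $g$ commutators. This gives $F_f(\nu)=O(d(\nu)^{2-2g})$, so $F_f$ is absolutely summable.

For $u\in U$, the number $\tr(u\,|\,L_\nu)/d(\nu)$ is the eigenvalue of the central component of $u$ in $U=\mathcal Z\oplus[\g,U]$. It is therefore a $W$-invariant polynomial in $\nu$. So Lemma \ref{lm:handle} also gives a polynomial $R_f(\nu,\Gamma')$ with rational coefficients, $W$-invariant in $\nu$, such that
\begin{equation}\label{eq:Rf}
 F_f(\nu)=d(\nu)^{2-2g}R_f(\nu,\Gamma')\qquad\text{whenever }\Gamma(\nu)\Gamma'\Gamma(\nu)=\Gamma(\nu).
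\end{equation}
This holds at first for $\nu\in P_{++}$. All the functions of $\nu$ in \eqref{eq:Rf} are $W$-invariant, so it holds for every regular $\nu\in P$. On a flat containing a regular point of $P$, we substitute the matrix of Lemma \ref{lm:inverse}. On any other flat $F_f$ vanishes. Hence $F_f\in\mathcal C$.

Finally, let
\[
 h_\tau=\sum_{\nu\in P_{++}}d(\nu)\,e^{-\tau(\norm\nu^2-\norm\rho^2)}\chi_\nu
\]
be the heat kernel of $G$. Sengupta \cite[Theorem 1]{Se} proved that, for every continuous conjugation-invariant $f$, the limit of $\int f(x)h_\tau(\kappa(x))\,dx$ as $\tau\to+0$ is the symplectic integral of $f$ over $\mathcal M_g$, multiplied by a positive constant independent of $f$. By dominated convergence this limit is $\sum_{\nu\in P_{++}}F_f(\nu)$. Since $F_1=d^{2-2g}$ on $P_{++}$, we obtain \eqref{eq:mean}.
\end{proof}

\section{Denominators of Haar integrals}\label{sec-4}

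In this section we verify \eqref{eq:cluster} for $F_f$. We shall see that one Haar integration costs a factor $p^N$ in the denominator. Formula \eqref{eq:F} contains $2g$ integrations, and we replace two of them by a trace.

Let $U_p\subset U$ be the $\Z_{(p)}$-algebra generated by the divided powers $X_\alpha^k/k!$. It is a Hopf algebra, and it contains $\binom{c\pm H_i}{k}$ for $c\in\Z$. Every representation has a $\Z$-lattice stable under all divided powers (see \cite[\S\S26--27]{Hu1}).

An element of $\Q[G^n]$ defines a linear form on $U^{\otimes n}$. We call it \emph{$p$-integral} if this form maps $U_p^{\otimes n}$ into $\Z_{(p)}$. Because $U_p$ is a Hopf algebra, $p$-integrality is preserved by products, by substitution of words, and by the action of $U_p$ through left-invariant differential operators. A fixed function is $p$-integral for all large $p$. In a finite-dimensional subspace of $\Q[G]$ the $p$-integral functions form a full $\Z_{(p)}$-lattice, since finitely many elements of $U_p$ separate that subspace.

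\begin{lemma}\label{lm:haar}
There is a constant $c>0$ such that the following holds for all large $p$. Let $\phi\in\Q[G^n]$ be $p$-integral. Suppose that, as a function of $x_n$, it lies in the span of the matrix coefficients of a representation whose weights have norm at most $cp^2$. Then $p^N\int\phi\,dx_n$ is $p$-integral.
\end{lemma}

\begin{proof}
We use the extremal projector of Asherova, Smirnov and Tolstoy \cite{AST}, in weight zero. For $\alpha\in\Delta_+$ put
\[
 \Pi_\alpha=\sum_{k\geq0}(-1)^k\binom{\pair{\alpha^\vee}{\rho}+k}{k}^{-1}\frac{X_{-\alpha}^k}{k!}\,\frac{X_\alpha^k}{k!}.
\]
Their theorem says that the product of the $\Pi_\alpha$, taken in a normal ordering of $\Delta_+$, sends every vector of weight zero in a representation to a vector annihilated by all $X_\alpha$ with $\alpha\in\Delta_+$. Such a vector is invariant. As the product preserves submodules and fixes invariants, it acts on the zero weight space as the projection onto the invariants.

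In our representation the terms with $k\norm\alpha>cp^2$ act as zero on that space. If $c$ is small, the other terms have $\pair{\alpha^\vee}{\rho}+k<p^2$, so their binomial coefficients are not divisible by $p^2$. The projection onto the zero weight space is the action of $\prod_i\binom{m+H_i}{m}\binom{m-H_i}{m}\in U_p$ for large $m$. Hence some $\theta\in U_p$ acts as $p^N$ times the average over $G$. Then $p^N\int\phi\,dx_n$ is the linear form $u\mapsto\phi(u\otimes\theta)$, which is $p$-integral.
\end{proof}

Fix $f\in\mathcal A$. Write $x=(a,b,x')$ with $x'\in G^{2g-2}$, and $\kappa(x)=[a,b]\kappa'(x')$. By the Peter--Weyl theorem there is a sum $E$ of inequivalent irreducible representations such that
\begin{equation}\label{eq:Theta}
 f(a,\kappa'(x')b,x')=\tr_E\bigl(\Theta(b,x')\,a^{-1}\bigr)
\end{equation}
for a unique block-diagonal $\Theta\in\Q[G^{2g-1}]\otimes\End E$. The left-hand side is invariant under conjugation, so uniqueness gives
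\begin{equation}\label{eq:equiv}
 \Theta(aba^{-1},ax'a^{-1})=a\,\Theta(b,x')\,a^{-1}.
\end{equation}
Define an operator $T$ on $\Q[G]\otimes E$ by
\[
 (T\varphi)(b)=\int_{G^{2g-2}}\Theta(b,x')\,\varphi(\kappa'(x')b)\,dx'.
\]
By \eqref{eq:equiv} it preserves the subspace
\[
 \mathcal H=\{\varphi\mid\varphi(aba^{-1})=a\varphi(b)\text{ for all }a,b\}.
\]
For $\nu\in P_{++}$ let $\pr_\nu$ be the projection of $\Q[G]\otimes E$ onto the functions whose coordinates lie in the span of the matrix coefficients of $L_\nu$. Put $\mathcal H_\nu=\pr_\nu\mathcal H$.

\begin{lemma}\label{lm:trace}
The trace of $\pr_\nu T$ on $\mathcal H_\nu$ is $F_f(\nu)$.
\end{lemma}

\begin{proof}
Put $(R\varphi)(b)=\int a^{-1}\varphi(aba^{-1})\,da$. Then $R$ is a projection onto $\mathcal H$ which commutes with $\pr_\nu$, so the trace in question is that of the finite rank operator $TR\pr_\nu$. We have
\[
 (\pr_\nu\varphi)(b)=d(\nu)\int\chi_\nu(bc^{-1})\varphi(c)\,dc,
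\]
so $TR\pr_\nu$ has the kernel
\[
 (b,c)\longmapsto d(\nu)\iint\Theta(b,x')\,a^{-1}\,\chi_\nu\bigl(a\kappa'(x')ba^{-1}c^{-1}\bigr)\,da\,dx'.
\]
By \eqref{eq:Theta}, its trace is
\[
 d(\nu)\iiint f(a,\kappa'(x')b,x')\,\chi_\nu\bigl(a\kappa'(x')ba^{-1}b^{-1}\bigr)\,da\,db\,dx'.
\]
This is \eqref{eq:F} after the substitution of $\kappa'(x')b$ for $b$.
\end{proof}

\begin{theorem}\label{thm:padic}
For every $f\in\mathcal A$, the function $F_f$ satisfies \eqref{eq:cluster}.
\end{theorem}

\begin{proof}
By $W$-invariance we may assume that $z$ is dominant. Choose a representation whose matrix coefficients span a space containing the entries of $\Theta$, regarded as functions of any one variable. Let $\varrho_1$ bound the norms of its weights. Let $\Xi$ and $\Xi^+$ be the sets of $\nu\in P_{++}$ with $\norm{\nu-pz}\leq\varrho$ and $\norm{\nu-pz}\leq\varrho+\varrho_1$, respectively.

For large $p$, the ball in \eqref{eq:cluster} meets only the chambers which contain $z$. So the sum in \eqref{eq:cluster} is $\sum_{\nu\in\Xi}F_f(\nu)$ multiplied by the order of the stabilizer of $z$ in $W$.

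Let $\mathcal H_\Xi=\bigoplus_{\nu\in\Xi}\mathcal H_\nu$, and let $\Lambda_\Xi\subset\mathcal H_\Xi$ be the lattice of functions whose coordinates in a fixed basis of $E$ are $p$-integral. Use the same notation for $\Xi^+$. For a representation $E'$, the constituents of $E'\otimes L_\nu$ are of the form $L_{\nu+\mu}$ with $\mu$ a weight of $E'$. Hence $T\mathcal H_\Xi\subset\mathcal H_{\Xi^+}$.

Let $\varphi\in\Lambda_\Xi$ and let $p$ be large. The integrand of $T\varphi$ is $p$-integral, and in each of the $2g-2$ variables of $x'$ it involves only weights of norm $O(p)$. Applying Lemma \ref{lm:haar} to each of these variables, we obtain
\begin{equation}\label{eq:Tint}
 p^JT\Lambda_\Xi\subset\Lambda_{\Xi^+}.
\end{equation}

Let $\Omega\in\mathcal Z$ be the Casimir element, shifted so that it acts on $L_\nu$, and hence on $\mathcal H_\nu$, by $\norm\nu^2$. For large $p$ it lies in $U_p$. If $\nu\in\Xi$ and $\nu'\in\Xi^+\setminus\Xi$, then
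\[
 \norm{\nu'}^2-\norm\nu^2\equiv\norm{\nu'-pz}^2-\norm{\nu-pz}^2\pmod{p\Z_{(p)}}.
\]
The right-hand side belongs to a finite set of positive rationals independent of $p$, so it is a unit for large $p$. Thus the characteristic polynomials of $\Omega$ on $\mathcal H_\Xi$ and on $\mathcal H_{\Xi^+\setminus\Xi}$ generate the unit ideal of $\Z_{(p)}[X]$. The projection $\pr_\Xi:\mathcal H_{\Xi^+}\to\mathcal H_\Xi$ is therefore a polynomial in $\Omega$ over $\Z_{(p)}$, and it maps $\Lambda_{\Xi^+}$ into $\Lambda_\Xi$.

With \eqref{eq:Tint}, this shows that $p^J\pr_\Xi T$ preserves $\Lambda_\Xi$. Its trace, which is $p^J\sum_{\nu\in\Xi}F_f(\nu)$ by Lemma \ref{lm:trace}, therefore lies in $\Z_{(p)}$.
\end{proof}

\begin{remark}
Single terms need not satisfy the bound. For $G=SU(2)$ and $f=\tr\kappa(x)$ we have $F_f(n)=n\bigl((n-1)^{1-2g}+(n+1)^{1-2g}\bigr)$ for $n\geq2$. The terms $n=p\pm1$ have $p$-adic order $1-2g$, while their sum has order $2-2g=-J$.
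\end{remark}

\section{Means of Wilson loops}\label{sec-5}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $f\in\mathcal A$; for example, let $f$ be a product of Wilson loops. Then
\[
 \E[f]\in\sum_{j=0}^{(2g-2)N}K\,(\pi\sqrt{-1})^{-j}.
\]
If $G$ is of type $A$, $B$, $C$ or $D$, then $\E[f]$ is a polynomial in $\pi^{-2}$ with rational coefficients, of degree at most $(g-1)N$.
\end{theorem}

\begin{proof}
By Theorems \ref{thm:sym} and \ref{thm:padic}, Proposition \ref{prop:crit} applies to $F_f$. The first assertion follows from \eqref{eq:mean} and \eqref{eq:witten}. For the classical types all $n_i\leq2$, so $K=\Q$. Since $F_f$ takes rational values, $\E[f]$ is real, and only the terms with even $j$ remain.
\end{proof}

\begin{remark}
The proof is effective. The generators $\Phi_j$ and $\Psi_i$ can be computed by the algorithms of invariant theory. The product $D$ in Lemma \ref{lm:inverse} is found by testing larger and larger products for ideal membership, and Lemma \ref{lm:span} visits only finitely many flats. Then \eqref{eq:bern} gives $\E[f]$ as a finite sum. As $\pi$ is transcendental, it is decidable whether two means are equal.
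\end{remark}

To see that Theorem \ref{thm:main} is sharp, we look at simple curves. Let $\phi\in\Q[G]$ be a class function, whose restriction to the maximal torus is $\sum_\mu c(\mu)e^\mu$. For $f=\phi(a_1)$, Schur's lemma and Weyl's formulas give
\begin{equation}\label{eq:nonsep}
 F_f(\nu)=d(\nu)^{2-2g}\int_G\phi\,\abs{\chi_\nu}^2
 =d(\nu)^{2-2g}\sum_{w\in W}\sgn(w)\,c(\nu-w\nu).
\end{equation}
Next let $\gamma_h=[a_1,b_1]\cdots[a_h,b_h]$ with $1\leq h<g$, and let $f=\phi(\gamma_h)$. The average of a commutator on $L_\nu$ is the scalar $d(\nu)^{-2}$. Together with Brauer's rule for the product $\phi\chi_\nu$, this gives
\begin{equation}\label{eq:sep}
 F_f(\nu)=d(\nu)^{1-2(g-h)}\sum_\mu c(\mu)\,d(\nu+\mu)^{1-2h},
\end{equation}
where terms with $d(\nu+\mu)=0$ are omitted. The last members of \eqref{eq:nonsep} and \eqref{eq:sep} are $W$-invariant, so they give $F_f$ at all regular points.

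For $\mu\in P$ put
\begin{equation}\label{eq:Z}
 Z(\mu)=\sum_{w\in W}\sgn(w)\sum_{\substack{\nu\in P\text{ regular}\\ \nu-w\nu=\mu}}d(\nu)^{2-2g}.
\end{equation}
This is $W$-invariant in $\mu$. Taking for $\phi$ a rational multiple of the orbit sum of $e^\mu$, we see from \eqref{eq:mean} and \eqref{eq:nonsep} that
\begin{equation}\label{eq:Zmean}
 Z(\mu)/\zeta_G(2g-2)=\E[\phi(a_1)]\quad\text{for some class function }\phi\in\Q[G].
\end{equation}
Recall that the fixed space of $w\in W$ is an intersection of root hyperplanes, so that the image of $1-w$ is spanned by roots.

\begin{theorem}\label{thm:sharp}
(i) There is $f\in\mathcal A$ with $\E[f]=\pi^{-J}$.

(ii) Let $E$ be a nontrivial irreducible representation with character $\chi$. If $E_0\neq0$, then $\E[\chi(a_1)]$ is transcendental. If $E_0=0$, then $\E[\chi(\gamma_h)]$ is transcendental for $1\leq h<g$.
\end{theorem}

\begin{proof}
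(i) Let $w_1$ be a Coxeter element, so that $1-w_1$ is invertible. Choose a regular $\nu_1\in P$ such that $\mu=\nu_1-w_1\nu_1$ lies in no proper subspace spanned by roots. Only elements $w$ with $1-w$ invertible contribute to \eqref{eq:Z}, and they all have sign $(-1)^r$. Thus $Z(\mu)$ is a nonempty finite sum of rational numbers of one sign. Now use \eqref{eq:Zmean} and \eqref{eq:witten}.

(ii) Take $\phi=\chi$. The terms with $w\neq1$ in \eqref{eq:nonsep} are combinations of restrictions of $d^{2-2g}$ to proper flats. On such a flat some factor of $d$ is constant, so these terms lie in $\mathcal C_{J-1}$. The terms with $\mu\neq0$ in \eqref{eq:sep} also lie in $\mathcal C_{J-1}$, because their $J$ linear factors have no common zero. By \eqref{eq:Cn}, both means are polynomials in $1/\pi$ with algebraic coefficients and constant term $\dim E_0$. It suffices to show that they differ from $\dim E_0$.

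The integral in \eqref{eq:nonsep} is the multiplicity of $L_\nu$ in $E\otimes L_\nu$. It is at most $\dim E_0$, and it is $0$ for $\nu=\rho$. So $\E[\chi(a_1)]<\dim E_0$ if $E_0\neq0$. For $\nu\in P_{++}$, the sum in \eqref{eq:sep} is the sum of $(\dim L)^{1-2h}$ over the constituents $L$ of $E\otimes L_\nu$. So $\E[\chi(\gamma_h)]>0$.
\end{proof}

\begin{theorem}\label{thm:exc}
Let $G$ be of exceptional type and $g\geq2$. Then $G$ has an irreducible character $\chi$ with $\E[\chi(a_1)]\notin\Q[\pi^{-2}]$.
\end{theorem}

\begin{proof}
Suppose not. By \eqref{eq:Zmean}, every $Z(\mu)$ then lies in $\Q[\pi^2,\pi^{-2}]$. Put $k=2g-2$. Choose $i$ with $n_i=3$ such that, for the complement $I$ of $\{i\}$, the system $\Delta_I$ is of type
\[
 A_1,\quad A_1\times A_2,\quad A_1\times A_2\times A_2,\quad A_1\times A_5,\quad A_7
\]
for $G$ of type $G_2$, $F_4$, $E_6$, $E_7$, $E_8$, respectively. Call $\pair{\alpha^\vee}{\lambda_i}\in\{0,1,2,3\}$ the \emph{level} of $\alpha\in\Delta_+$ and of $\alpha^\vee$.

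(Step 1.) We reduce $Z(\mu)$ to sums over lines. Let $\mu\in Q_I$ lie outside a suitable finite union of hyperplanes of $V_I$. Then only those $w$ contribute to \eqref{eq:Z} for which the image of $1-w$ is $V$ or $V_I$. The former contribute a rational number. The latter fix $\lambda_i$, so they lie in $W_I$, and they have no fixed vector in $V_I$. Since $W_I$ is a product of symmetric groups, they are the products of full cycles. Such a $w$ has sign $(-1)^{r-1}$, and $1-w$ maps the weight lattice $P/\Z\lambda_i$ of $\Delta_I$ isomorphically onto $Q_I$. From now on $w$ runs over these elements. We have
\[
 Z(\mu)\in\Q+(-1)^{r-1}\sum_w\sigma\bigl((1-w)^{-1}\mu\bigr),\qquad
 \sigma(\nu)=\sum_{t\in\Z}d(\nu+t\lambda_i)^{-k},
\]
where non-regular points are omitted from $\sigma$.

For $\nu$ outside finitely many hyperplanes, the poles $t_\alpha$ of $d(\nu+t\lambda_i)^{-k}$, indexed by the roots of positive level, are distinct, and
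\[
 \sigma(\nu)=-\sum_\alpha\Res_{t=t_\alpha}\pi\cot(\pi t)\,d(\nu+t\lambda_i)^{-k}.
\]
This is a polynomial in $\pi$ with algebraic coefficients. Poles in $\frac12\Z$ give only even powers of $\pi$. Also $\cot(\pi m/3)=\left(\frac m3\right)/\sqrt3$ for $3\nmid m$, with the Legendre symbol. Hence the coefficient of $\pi^1$ in $\sigma(\nu)$ is
\[
 \frac1{\sqrt3}\sum_{\alpha\text{ of level }3}\left(\frac{\pair{\alpha^\vee}{\nu}}3\right)r_\alpha(\nu),\qquad
 r_\alpha(\nu)=\Res_{t=t_\alpha}d(\nu+t\lambda_i)^{-k},
\]
where $r_\alpha$ is a rational function on $V/\mathbb R\lambda_i$.

For $\alpha$ of level $3$, define a nonzero homomorphism $\psi_{w,\alpha}:Q_I\to\Z/3\Z$ by
\[
 \psi_{w,\alpha}(\mu)=\pair{\alpha^\vee}{(1-w)^{-1}\mu}\bmod3.
\]
By our assumption and the transcendence of $\pi$, the coefficient of $\pi^1$ in $Z(\mu)$ vanishes. Each class modulo $3Q_I$ is Zariski dense, and the functions $\left(\frac{\psi}{3}\right)$, for nonzero $\psi$ taken up to sign, are linearly independent. So for each nonzero $\psi:Q_I\to\Z/3\Z$ we get an identity of rational functions
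\begin{equation}\label{eq:cancel}
 \sum_{\epsilon=\pm1}\ \sum_{(w,\alpha):\ \psi_{w,\alpha}=\epsilon\psi}\epsilon\,r_\alpha\bigl((1-w)^{-1}\mu\bigr)=0.
\end{equation}

(Step 2.) We find the poles of $r_\alpha$ of the highest order. Consider a plane which is spanned by roots and contains $\alpha$. Let $\Delta'$ be the set of positive roots in it, and let $s$ be a primitive vector of $Q_I^\vee$ in it. The poles of $r_\alpha$ lie on the hyperplanes $\pair s\nu=0$, one for each such plane, and the order there is at most $k\abs{\Delta'}-1$.

We have $\abs{\Delta'}\leq N'$, where $N'=3$ for the types $E$, $N'=4$ for $F_4$, and $N'=6$ for $G_2$. Suppose that $\abs{\Delta'}=N'$. For $N'=3$ the coroots of $\Delta'$ are $x,y,x+y$, and we may assume that the levels of $(x,y)$ are $(2,1)$ or $(3,0)$. For $N'=4$ they are $x,y,x+y,x+2y$, and the levels of $(x,y)$ are $(1,1)$ or $(3,0)$. For $G_2$ they are $s,y,y+s,2y+s,3y+s,3y+2s$, and the change $(y,s)\mapsto(y+s,-s)$ exchanges the last two. The simple coroots of $\Delta'$ are part of a basis of $Q^\vee$. So, with a suitable sign of $s$, one of the following holds.
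\begin{enumerate}
\item[(A)] $\alpha^\vee=3y+s$ for a coroot $y$ of level $1$. The other coroots of $\Delta'$ are $y$, $2y+s$, and possibly some of $y+s$, $3y+2s$, $\pm s$.
\item[(B)] $G$ is not of type $G_2$, and $s$ is a coroot. Then $\alpha^\vee\not\equiv\pm s\pmod{3Q^\vee}$, because $\alpha^\vee\mp s$ is shorter than every nonzero vector of $3Q^\vee$.
\end{enumerate}
Case (A) occurs for each $G$. This is clear for $G_2$. For the types $E$, a root of level $3$ is a sum of roots of levels $1$ and $2$, since the nilradical of a maximal parabolic subalgebra is generated by its part of level $1$. For $F_4$, in Bourbaki's coordinates for the coroot system, we have $i=2$ and we take $x=0122$, $y=1110$.

In case (A), put $\eta=\pair s\nu$, and change the variable from $t$ to $u$ by $\pair{\alpha^\vee}{\nu+t\lambda_i}=-\eta u$. Then $dt=-\eta\,du/3$, and the coroots $y$, $2y+s$, $y+s$, $3y+2s$ take the values
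\[
 -\frac\eta3(1+u),\qquad\frac\eta3(1-2u),\qquad\frac\eta3(2-u),\qquad\eta(1-u).
\]
The reciprocals of $(1+u)(1-2u)=1-u-2u^2$, of $2-u$ and of $1-u$ have positive Taylor coefficients, and $k$ is even. Hence, near a general real point of the hyperplane $\eta=0$,
\begin{equation}\label{eq:sign}
 r_\alpha(\nu)=-c(\nu)\,\eta^{1-kN'}
\end{equation}
with a positive continuous function $c$.

(Step 3.) Fix $w$ and a pair $(\alpha,\Delta')$ as in (A). The linear form $\eta(\mu)=\pair{s}{(1-w)^{-1}\mu}$ is primitive on $Q_I$, and $\psi_{w,\alpha}=\eta\bmod3$. Consider \eqref{eq:cancel} for $\psi=\psi_{w,\alpha}$.

Suppose that a term $(\epsilon,w',\alpha')$ has a pole of order $kN'-1$ along $\eta=0$. This pole comes from a plane with $N'$ positive roots and with vector $s'$. The form $\eta'(\mu)=\pair{s'}{(1-w')^{-1}\mu}$ is also primitive, so $\eta'=\pm\eta$. Since $\psi_{w',\alpha'}=\epsilon\psi$, we get $\alpha'^\vee\equiv\pm s'\pmod{3Q^\vee}$. This excludes (B). In case (A) we have $\psi_{w',\alpha'}=\eta'\bmod3$, so that $\eta'=\epsilon\eta$.

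As $1-kN'$ is odd, \eqref{eq:sign} shows that every such term is $-\eta^{1-kN'}$ times a positive function near a general real point of $\eta=0$. The term $(1,w,\alpha)$ is one of them, and all the other terms have poles of lower order. This contradicts \eqref{eq:cancel}.
\end{proof}

\section{Examples}\label{sec-6}

\begin{example}
Let $G=SU(2)$, so that $P=\Z$, $d(n)=n$ and $\zeta_G$ is the Riemann zeta-function. For $m\geq1$, formula \eqref{eq:sep} and partial fractions give
\begin{align*}
 \zeta(2g-2)\,\E\bigl[\tr([a_1,b_1]^m)\bigr]
 &=\sum_{n\neq0,-m}\frac1{n^{2g-3}(n+m)}\\
 &=\frac{2g-2}{m^{2g-2}}-2\sum_{j=1}^{g-2}\frac{\zeta(2j)}{m^{2g-2-2j}}.
\end{align*}
The case $m=1$ is contained in \cite[\S6]{FK}. Letting $m$ vary and adding $\E[1]=1$, we see that the means span the whole right-hand side of \eqref{eq:classical}. In higher rank we have shown that the two extreme powers $1$ and $\pi^{-J}$ lie in the span; we do not know in general whether all the intermediate ones do.
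\end{example}

\begin{example}
Let $G=SU(3)$ and $g=2$. For $\nu=m\lambda_1+n\lambda_2$ we have $d(\nu)=mn(m+n)/2$, and $\zeta_G(2)=4\pi^6/2835$. For the adjoint representation $E$, the multiplicity of $L_\nu$ in $E\otimes L_\nu$ is $2$, diminished by $1$ for each of $m,n$ that equals $1$. Since $\sum_{n\geq1}n^{-2}(n+1)^{-2}=\pi^2/3-3$, formula \eqref{eq:nonsep} gives
\[
 \E\bigl[\abs{\tr a_1}^2\bigr]=3-\frac{1890}{\pi^4}+\frac{17010}{\pi^6}=1.2904\ldots.
\]
For the separating curve, \eqref{eq:sep} gives
\[
 \zeta_G(2)\,\E\bigl[\tr[a_1,b_1]\bigr]=4\sum_{n\geq1}\frac{C(n)}{n^2},\qquad
 C(n)=\sum_{m\in\Z}\frac1{m(m+1)(m+n)(m+n+1)},
\]
where the poles are omitted. We have $C(1)=7/2-2\zeta(2)$ and
\[
 C(n)=\frac4{n^2-1}+\frac4{n^2}-\frac2{(n-1)^2}-\frac2{(n+1)^2}\qquad(n\geq2).
\]
Hence $\sum_{n\geq1}C(n)/n^2=4\zeta(4)-14\zeta(2)+19$, and
\[
 \E\bigl[\tr[a_1,b_1]\bigr]=\frac{126}{\pi^2}-\frac{6615}{\pi^4}+\frac{53865}{\pi^6}=0.8852\ldots.
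\]
\end{example}

\begin{example}
Let $G$ be of type $G_2$ and $g=2$. Let $\alpha_1$ be the short simple root and $\nu=m\lambda_1+n\lambda_2$. Then
\[
 d(\nu)=\frac{mn(m+n)(m+2n)(m+3n)(2m+3n)}{120}.
\]
Let $E$ be the $7$-dimensional representation, with character $\chi$. The multiplicity of $L_\nu$ in $E\otimes L_\nu$ is $1$ for $m\geq2$ and $0$ for $m=1$. By \eqref{eq:nonsep},
\begin{align*}
 \E[\chi(a_1)]
 &=1-\frac{120^2}{\zeta_G(2)}\sum_{n\geq1}\frac1{\bigl(n(n+1)(2n+1)(3n+1)(3n+2)\bigr)^2}\\
 &=1-\frac{120^2}{\zeta_G(2)}\left(\frac{709}{12}\pi^2-\frac{405\sqrt3}{4}\pi-\frac{515}{16}\right).
\end{align*}
Since $\zeta_G(2)\in\Q\,\pi^{12}$, this mean contains a nonzero rational multiple of $\sqrt3\,\pi^{-11}$, as in Theorem \ref{thm:exc}.
\end{example}

\end{document}
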